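# A highest-weight proof of the Sam–Snowden finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden proved that local cohomology and derived saturation along determinantal ideals preserve finite generation for $\mathrm{GL}_\infty$-equivariant modules over $\operatorname{Sym}(\mathcal E\otimes\mathbb C^\infty)$. We give a short proof, over an arbitrary noetherian separated base over $\mathbb C$. It replaces their analysis of the rank strata by one inequality for the highest weights of Ext modules.

## 1. Introduction

Let $X$ be a noetherian separated scheme over $\mathbb C$, let $\mathcal E$ be a vector bundle of rank $d$ on $X$, and put
$$A=\operatorname{Sym}(\mathcal E\otimes\mathbb C^\infty).$$
If $X$ is a point, $A$ is the polynomial ring in the entries of a $d\times\infty$ matrix. An *$A$-module* is always quasi-coherent over $X$ and has a compatible polynomial action of $\mathrm{GL}_\infty$. Finite generation is meant equivariantly. These modules form a Grothendieck category $\mathrm{Mod}_A$.

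Fix $r\ge0$, and let $\mathfrak a\subset A$ be the ideal of $(r+1)\times(r+1)$ minors. Put
$$\Gamma M=\bigcup_k\,(0:_M\mathfrak a^k),$$
and call $M$ *torsion* if $\Gamma M=M$. The *saturation* functor $\Sigma$ is the quotient functor $\mathrm{Mod}_A\to\mathrm{Mod}_A/(\text{torsion})$ followed by its right adjoint. In [SS2] these functors are called $\Gamma_{\le r}$ and $\Sigma_{>r}$.

Write $\ell(M)$ for the supremum of the numbers of rows of the partitions occurring in $M$. It is finite when $M$ is finitely generated.

**Theorem.** *Let $M$ be a finitely generated $A$-module, and let $n\ge\ell(M)$ be a positive integer. Then $R^i\Gamma(M)$ and $R^i\Sigma(M)$ are finitely generated for all $i$ and vanish for $i>dn$. Consequently $R\Gamma$ and $R\Sigma$ preserve $D^b_{\mathrm{fg}}(\mathrm{Mod}_A)$.*

With "$i\gg0$" in place of "$i>dn$", this is the main theorem of Sam and Snowden [SS2]: Theorem 1.6 over a point, and Theorem 6.10 in general.

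### Previous proofs

The case $d=1$ over $\mathbb C$ is in [SS1]. Analogues of that case were proved by Li and Ramos for $\mathrm{FI}_G$-modules over noetherian rings [LR], and by Ganapathy for $\mathrm{GL}_\infty$-equivariant modules in positive characteristic [Gan].

For general $d$, the only proof I know is the one in [SS2]. It has four steps.

1. The category of generic modules is identified with the polynomial representations of a general affine group, and thereby with the modules supported at the origin (§§5.2–5.4).
2. The derived section functor of the generic category is computed by the Borel–Weil–Bott theorem (§5.5).
3. Each rank stratum is described by a generic category over a Grassmannian of $\mathcal E$, and coherence of proper direct images is applied (§6.2).
4. The strata are assembled by descending induction on $r$ (§6.3).

Because of step 3, the first two steps are needed over a nontrivial base even when $X$ is a point.

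### What is new

The proof below uses none of these four steps. Put $B=A(\mathbb C^n)$, $I=\mathfrak a(\mathbb C^n)$ and $L=M(\mathbb C^n)$. The new ingredient is Proposition 2: there is a constant $c$ such that every highest weight $\lambda$ of $\operatorname{Ext}^i_B(I^k/I^{k+1},L)$ satisfies
$$\lambda_{r+1}+\dots+\lambda_n\le c-k.$$
For $k>c$ these modules therefore contain no polynomial representation. So the polynomial part of the direct system $\operatorname{Ext}^i_B(B/I^k,L)$ is eventually constant. It follows that $R^i\Gamma(M)$ comes from a single Ext module, and finiteness is immediate.

The inputs are basic representation theory of $\mathrm{GL}_n$, the Koszul complex, the Artin–Rees lemma and general homological algebra. No result of [SS2] is assumed.

### Sources of ideas

The statistic $\lambda_{r+1}+\lambda_{r+2}+\cdots$ is used for partitions in [SS3, §3.2]. Here we apply it to weights with negative entries. Bounding weights on local cohomology is in the spirit of the quantization theorems of Teleman [T] and Halpern-Leistner [HL]. Raicu and Weyman [RW] computed $H^i_I(B)$ completely through equivariant Ext modules, but we do not need their computation.

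I claim no novelty for the formal lemmas of §4, which are proved for completeness. Lemmas 3 and 5 are variants of arguments in [SS2, §§2.4, 4.1, 4.4]. A comparison of $R^i\Gamma(M)$ with the ordinary local cohomology of $M(\mathbb C^n)$ is announced in [SS2, §1.4]; see also [SS4] and [Gan, §4.1].

## 2. Notation and standard facts

### Evaluation

A polynomial representation of $\mathrm{GL}_\infty$ over $X$ is a sum
$$U=\bigoplus_\lambda U_\lambda\otimes\mathbf S_\lambda(\mathbb C^\infty)$$
over partitions, where the $U_\lambda$ are quasi-coherent sheaves and $\mathbf S_\lambda$ is the Schur functor. An $A$-module is finitely generated if it is a quotient of $A\otimes U$ with $\bigoplus_\lambda U_\lambda$ coherent. Such a module has finite $\ell$, by the Cauchy formula and the Littlewood–Richardson rule. Every $A$-module is the union of its finitely generated submodules.

Evaluation $U\mapsto U(\mathbb C^n)$ is an exact symmetric tensor functor. It kills exactly the summands with more than $n$ rows. Hence:

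> **(E)** If $\ell(M)\le n$, then inclusions between submodules of $M$ can be tested after evaluation on $\mathbb C^n$. If moreover $M(\mathbb C^n)$ is finitely generated over $A(\mathbb C^n)$, then $M$ is noetherian, and so finitely generated.

In particular, finitely generated $A$-modules are noetherian, as first observed by Snowden [Sn].

### Rational modules

Fix $n\geq 1$ and put
$$G=\mathrm{GL}_n,\qquad B=A(\mathbb C^n),\qquad I=\mathfrak a(\mathbb C^n).$$
Over an affine open $\operatorname{Spec}R$ on which $\mathcal E$ is trivial, $B=R[x_{ij}]$ with $1\le i\le d$ and $1\le j\le n$. The weight of $x_{ij}$ is the $j$th standard basis vector of $\mathbb Z^n$.

Let $\mathcal R$ be the Grothendieck category of quasi-coherent $B$-modules with a compatible *rational* action of $G$. Each $L\in\mathcal R$ decomposes as $\bigoplus_\lambda L_\lambda\otimes\mathbf S_\lambda(\mathbb C^n)$. Now $\lambda$ runs over all weakly decreasing sequences in $\mathbb Z^n$, and negative entries are allowed. We call $\lambda$ a *highest weight of $L$* if $L_\lambda\neq0$.

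Let $N,L\in\mathcal R$ with $N$ finitely generated. We write $\operatorname{Hom}_B(N,L)$ and $\operatorname{Ext}^i_B(N,L)$ for the ordinary, non-equivariant, Hom and Ext *sheaves*. They are finitely generated if $L$ is.

These sheaves are naturally objects of $\mathcal R$, and their long exact sequences are equivariant. Indeed, over an affine open of $X$ we can resolve $N$ by modules $B\otimes_{\mathbb C}W$, with $W$ a finite-dimensional representation of $G$. These modules are free over $B$. They are also projective in the equivariant category, because $G$ is reductive. So the resolution is unique up to equivariant homotopy, and the resulting actions on Ext glue.

## 3. The weight estimate

**Lemma 1.** *Let $S$ be a commutative ring and $\mathfrak b$ an ideal. Let $N$ be an $S$-module with $\mathfrak bN=0$ that has a finite resolution $F_\bullet$ by free modules of finite rank. Then the natural map*
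$$\operatorname{Ext}^i_S(N,S)\to\operatorname{Ext}^i_S(N,S/\mathfrak b)$$
*is injective for all $i$.*

*Proof.* Put $P=\operatorname{Hom}_S(F_\bullet,S)$. The map in question is $H^i(P)\to H^i(P/\mathfrak bP)$.

Let $S\to J^\bullet$ be an injective resolution, and put $C=\operatorname{Hom}_S(N,J^\bullet)$. Both $P$ and $C$ represent $R\operatorname{Hom}_S(N,S)$. Since $P$ is a bounded complex of projectives, there is a map of complexes $P\to C$ that is a quasi-isomorphism. Since $\mathfrak bC=0$, this map factors through $P/\mathfrak bP$. So $H^i(P)\to H^i(P/\mathfrak bP)$ is injective. ∎

For $\alpha\in\mathbb Z^n$ put
$$\tau(\alpha)=\sum_{j>r}\alpha_j .$$
For $L\in\mathcal R$ and a finite-dimensional representation $W$ of $G$, define
$$h(L)=\sup\{\tau(\lambda):\lambda\text{ a highest weight of }L\},$$
$$w(W)=\sup\{\tau(\beta):\beta\text{ any weight of }W\},$$
with $\sup\varnothing=-\infty$. By complete reducibility, an exact sequence $L'\to L\to L''$ gives $h(L)\le\max(h(L'),h(L''))$. We need three elementary facts.

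**(a)** $h(L\otimes W)\le h(L)+w(W)$.

Indeed, every highest weight of $\mathbf S_\lambda(\mathbb C^n)\otimes W$ has the form $\lambda+\beta$, with $\beta$ a weight of $W$.

**(b)** $h(B/I)\le0$.

Locally $B/I$ is obtained by extension of scalars from $\mathbb C$, so we may take $X$ to be a point. The Cauchy formula decomposes $B$ into the irreducible $\mathrm{GL}_d\times G$-modules $\mathbf S_\lambda(\mathbb C^d)\otimes\mathbf S_\lambda(\mathbb C^n)$. The highest weight vector of such a summand is $\prod_j\Delta_j^{\lambda_j-\lambda_{j+1}}$, where $\Delta_j$ is the upper left $j\times j$ minor. If $\lambda$ has more than $r$ rows, this vector lies in $I$, and hence so does the whole summand.

**(c)** Every weight $\alpha$ of $I^k$ satisfies $\tau(\alpha)\ge k$.

Indeed, each variable has $\tau\ge0$. Each $(r+1)\times(r+1)$ minor has $\tau\ge1$, because it uses a column of index greater than $r$.

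**Proposition 2.** *Let $L\in\mathcal R$ be finitely generated. There is an integer $c\ge0$ such that*
$$h\bigl(\operatorname{Ext}^i_B(I^k/I^{k+1},L)\bigr)\le c-k\qquad\text{for all }i,k\ge0 .$$
*Moreover, these Ext modules vanish for $i>dn$.*

*Proof.* We can take the maximum of $c$ over a finite open cover. So assume that $X=\operatorname{Spec}R$ and that $\mathcal E$ is trivial. Put $N=I^k/I^{k+1}$.

*Step 1: a resolution of $N$.* We have $N=R\otimes_{\mathbb C}N_0$, where $N_0$ is the corresponding module over $\mathbb C[x_{ij}]$. Tensor the equivariant minimal free resolution of $N_0$ with $R$. This gives a resolution of $N$ with terms $B\otimes W_i$, where $W_i=\operatorname{Tor}_i^{\mathbb C[x]}(N_0,\mathbb C)$.

By the Koszul complex, $W_i$ is a subquotient of $N_0\otimes\bigwedge^i(\mathbb C^d\otimes\mathbb C^n)$. So $W_i=0$ for $i>dn$, which proves the vanishing statement. By (c), all weights of $W_i$ have $\tau\ge k$. In other words, $w(W_i^*)\le-k$.

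*Step 2: the case $L=B$.* The natural map $\operatorname{Ext}^i_B(N,B)\to\operatorname{Ext}^i_B(N,B/I)$ is equivariant, and it is injective by Lemma 1. Its target is a subquotient of $(B/I)\otimes W_i^*$. So (a) and (b) give
$$h\bigl(\operatorname{Ext}^i_B(N,B)\bigr)\le h(B/I)+w(W_i^*)\le-k .$$

*Step 3: general $L$.* Put $L_0=L$, and choose exact sequences
$$0\to L_{j+1}\to B\otimes V_j\to L_j\to0\qquad(0\le j\le dn)$$
with each $V_j$ a finite-dimensional representation. Choose $c\ge0$ with $c\ge w(V_j)$ for all these $j$. These choices do not depend on $i$ or $k$. We have exact sequences
$$\operatorname{Ext}^{i+j}_B(N,B)\otimes V_j\to\operatorname{Ext}^{i+j}_B(N,L_j)\to\operatorname{Ext}^{i+j+1}_B(N,L_{j+1}).$$
The left term has $h\le c-k$, by Step 2 and (a). The right term is zero when $j=dn$. By descending induction on $j$, the middle term has $h\le c-k$. The case $j=0$ is the claim. ∎

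## 4. Three formal lemmas

### From $\mathrm{GL}_n$ back to $\mathrm{GL}_\infty$

For $L\in\mathcal R$ define
$$\Phi L=\bigoplus_{\lambda_1\ge\dots\ge\lambda_n\ge0}L_\lambda\otimes\mathbf S_\lambda(\mathbb C^\infty).$$
Then $\ell(\Phi L)\le n$, and $(\Phi L)(\mathbb C^n)$ is the largest polynomial subrepresentation $L^{\mathrm{pol}}$ of $L$. Since $B$ is a polynomial representation, $L^{\mathrm{pol}}$ is a $B$-submodule.

**Lemma 3.** *$\Phi$ is an exact functor $\mathcal R\to\mathrm{Mod}_A$ with the following properties.*

1. *It preserves injective objects and finitely generated objects.*
2. *If $\ell(M)\le n$, then $\Phi(M(\mathbb C^n))=M$.*
3. *$(0:_{\Phi L}\mathfrak a^k)=\Phi\operatorname{Hom}_B(B/I^k,L)$.*

*Proof.* For a polynomial representation $U$ of $\mathrm{GL}_\infty$ over $X$, evaluation gives a bijection between equivariant $\mathcal O_X$-linear maps $U\to\Phi L$ and equivariant $\mathcal O_X$-linear maps $U(\mathbb C^n)\to L$. Indeed, both are families of maps $U_\lambda\to L_\lambda$, indexed by the partitions with at most $n$ rows.

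Under this bijection the multiplication $B\otimes L^{\mathrm{pol}}\to L$ defines a map $A\otimes\Phi L\to\Phi L$. The module axioms are equalities between maps into $\Phi L$, so they can be checked after evaluation. The same holds for the $A$-linearity of a map $M\to\Phi L$. Thus $\Phi L$ is an $A$-module, and $\Phi$ is right adjoint to evaluation $\mathrm{Mod}_A\to\mathcal R$.

Exactness and (2) are clear from the definition. Since its left adjoint is exact, $\Phi$ preserves injectives. If $L$ is finitely generated, then so is its submodule $L^{\mathrm{pol}}$, and hence so is $\Phi L$ by (E).

Finally, by (E), a submodule $M'\subset\Phi L$ is killed by $\mathfrak a^k$ if and only if $M'(\mathbb C^n)\subset(0:_LI^k)$. This is equivalent to $M'\subset\Phi(0:_LI^k)$, which proves (3). ∎

### Equivariant injectives compute ordinary Ext

**Lemma 4.** *Every $L\in\mathcal R$ has an injective resolution $J^\bullet$ in $\mathcal R$ such that*
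$$H^i\operatorname{Hom}_B(N,J^\bullet)\cong\operatorname{Ext}^i_B(N,L)$$
*in $\mathcal R$, naturally in the finitely generated module $N\in\mathcal R$.*

*Proof.* Acyclic resolutions compute Ext. So it suffices to embed each $L$ in an injective $J\in\mathcal R$ with $\operatorname{Ext}^i_B(N,J)=0$ for all $i>0$ and all such $N$.

If $X$ is affine, any injective $J$ will do. Let $F_\bullet\to N$ be an equivariant resolution as in §2, and let $W$ be an irreducible representation of $G$. The $W$-multiplicity space of the complex $\operatorname{Hom}_B(F_\bullet,J)$ is $\operatorname{Hom}_{\mathcal R}(W\otimes F_\bullet,J)$. This is exact in positive degrees because $J$ is injective.

In general, take a finite affine open cover $\iota_s\colon X_s\to X$, and embed each $L|_{X_s}$ in an equivariant injective $J_s$. Then $L$ embeds in $J=\bigoplus_s\iota_{s*}J_s$. This is injective, because $\iota_{s*}$ has an exact left adjoint. Since $X$ is separated, each $\iota_s$ is an affine morphism. Hence
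$$\operatorname{Ext}^i_B(N,\iota_{s*}J_s)=\iota_{s*}\operatorname{Ext}^i_{B|_{X_s}}(N|_{X_s},J_s)=0\qquad(i>0).\qquad∎$$

### Saturation reduces to local cohomology

**Lemma 5.** *For every $A$-module $M$ there is an exact sequence*
$$0\to\Gamma M\to M\to\Sigma M\to R^1\Gamma(M)\to0,$$
*and $R^i\Sigma(M)\cong R^{i+1}\Gamma(M)$ for $i\ge1$.*

*Proof.* Let $J$ be an injective $A$-module. We first show that $\Gamma J$ is injective. By Baer's criterion, it suffices to extend a map $f\colon N'\to\Gamma J$ to $N$, where $N'\subset N$ are finitely generated $A$-modules.

The map $f$ kills $\mathfrak a^kN'$ for some $k$. Choose $m\ge\ell(N)$, and apply the Artin–Rees lemma to $N'(\mathbb C^m)\subset N(\mathbb C^m)$ on a finite affine cover of $X$. By (E), we obtain $e$ with $N'\cap\mathfrak a^eN\subset\mathfrak a^kN'$. So $f$ descends to the image of $N'$ in $N/\mathfrak a^eN$. It then extends to a map $N/\mathfrak a^eN\to J$, whose image necessarily lies in $\Gamma J$.

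Thus $J=\Gamma J\oplus J'$, with $J'$ injective and $\Gamma J'=0$. Recall from [Gab, III.2] that a module $Y$ satisfies $Y=\Sigma Y$ if $\operatorname{Hom}(T,Y)=\operatorname{Ext}^1(T,Y)=0$ in $\mathrm{Mod}_A$ for all torsion $T$. This applies to $J'$. Since $\Sigma$ kills $\Gamma J$, the natural sequence
$$0\to\Gamma J\to J\to\Sigma J\to0$$
is exact. Apply this to the terms of an injective resolution of $M$, and take cohomology. ∎

## 5. Proof of the theorem

Let $M$ be finitely generated with $\ell(M)\le n$, and put $L=M(\mathbb C^n)$. Choose $L\to J^\bullet$ as in Lemma 4. By Lemma 3, $\Phi J^\bullet$ is an injective resolution of $\Phi L=M$, and
$$\Gamma(\Phi J^\bullet)=\varinjlim_k\Phi\operatorname{Hom}_B(B/I^k,J^\bullet).$$
Since $\Phi$ and direct limits are exact,
$$R^i\Gamma(M)=\varinjlim_k\Phi\operatorname{Ext}^i_B(B/I^k,L).\tag{1}$$

Let $c$ be as in Proposition 2, and let $k>c$. Every highest weight of $\operatorname{Ext}^i_B(I^k/I^{k+1},L)$ then has $\tau<0$, and so has a negative entry. Hence
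$$\Phi\operatorname{Ext}^i_B(I^k/I^{k+1},L)=0\qquad\text{for all }i.$$
Now apply $\Phi$ to the long exact Ext sequence of
$$0\to I^k/I^{k+1}\to B/I^{k+1}\to B/I^k\to0 .$$
It shows that the transition maps in (1) are isomorphisms for $k>c$. Therefore
$$R^i\Gamma(M)\cong\Phi\operatorname{Ext}^i_B(B/I^{c+1},L)\qquad\text{for all }i.\tag{2}$$

The Ext module in (2) is finitely generated over $B$, so $R^i\Gamma(M)$ is finitely generated by Lemma 3. It vanishes for $i>dn$ by Proposition 2, because $B/I^{c+1}$ has a finite filtration with quotients $I^k/I^{k+1}$. Lemma 5 gives the same two conclusions for $R^i\Sigma(M)$.

Finally, finitely generated $A$-modules are noetherian, so $D^b_{\mathrm{fg}}(\mathrm{Mod}_A)$ is a triangulated subcategory of $D^+(\mathrm{Mod}_A)$. Each of its objects is built from shifts of finitely generated modules by finitely many truncation triangles. So $R\Gamma$ and $R\Sigma$ preserve it. ∎

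## 6. Remarks

**The smallest example.** Let $X$ be a point, $d=1$, $r=0$ and $M=\mathfrak a^e$. We can take $n=1$. The ordinary local cohomology
$$H^1_{(x)}(x^e\mathbb C[x])=\mathbb C[x,x^{-1}]/x^e\mathbb C[x]$$
is not finitely generated. The functor $\Phi$ discards the negative powers of $x$, leaving $R^1\Gamma(M)=A/\mathfrak a^e$. Proposition 2 shows that $\tau$ plays the role of the degree in $x$ for every $d$ and $r$.

**An explicit annihilator.** Let $X$ be a point and $M\ne0$. In Step 3 of Proposition 2, use the minimal free resolution of $M(\mathbb C^n)$. The $V_j$ are then polynomial representations, so $w(V_j)$ is at most the top degree of $V_j$. We may therefore take $c$ to be the largest degree of a generator in that resolution. By (2), $\mathfrak a^{c+1}$ annihilates $R^i\Gamma(M)$, with the same $c$ for all $i$ and all $r$.

**Scope.** In [SS2, §4.3], the semi-orthogonal decomposition of $D^b_{\mathrm{fg}}(\mathrm{Mod}_A)$ by rank and the corresponding splitting of the Grothendieck group are deduced formally from the finiteness theorem. So these, too, no longer depend on a description of the strata. The explicit description of the strata, the generators of the derived category and the Fourier transform are separate results of [SS2], which are neither used nor reproved here.
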